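# A short proof that filters with informative observations are stable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Handel (2008) proved that the nonlinear filter for observations $Y_n=h(X_n)+\xi_n$ forgets its prior, whatever the signal, if $h$ has a uniformly continuous inverse and the noise has a density whose Fourier transform vanishes nowhere. We give a self-contained proof of about one page. The idea is to filter the noise instead of the signal. We also give a short proof of his total variation theorem.

## 1. The theorem

Let $(E,d)$ be a complete separable metric space, let $h:E\to\mathbb R^m$ be Borel, and let $q:\mathbb R^m\to[0,\infty)$ be a Borel probability density. Let $(X_n,Y_n)_{n\ge0}$ be a process with values in $E\times\mathbb R^m$, considered under two probability measures $\mathbf P$ and $\mathbf P'$. Put
$$
\xi_n=Y_n-h(X_n),\qquad \mathcal Y_n=\sigma(Y_0,\dots,Y_n),\qquad \pi_n=\mathbf P(X_n\in\cdot\mid\mathcal Y_n).
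$$
A prime denotes the corresponding object under $\mathbf P'$. We write $\hat g(t)=\int e^{-it\cdot z}g(z)\,dz$, and
$$
\|\alpha-\beta\|_{\rm BL}=\sup\Big\{\Big|\int f\,d\alpha-\int f\,d\beta\Big| : |f|\le1,\ f\text{ is 1-Lipschitz}\Big\}.
$$

**Theorem 1.** *Assume:*

* **(A)** *For every $\varepsilon>0$ there is $\delta>0$ such that $|h(x_1)-h(x_2)|\le\delta$ implies $d(x_1,x_2)\le\varepsilon$.*
* **(B)** *Under both $\mathbf P$ and $\mathbf P'$, each $\xi_n$ has density $q$ and is independent of $(X_n,Y_0,\dots,Y_{n-1})$.*
* **(C)** *$\hat q$ vanishes nowhere.*
* **(D)** *$\mathbf P\ll\mathbf P'$ on $\mathcal Y_\infty=\sigma(Y_0,Y_1,\dots)$.*

*Then $\mathbf E\|\pi_n-\pi_n'\|_{\rm BL}\to0$.*

This contains the main theorem of van Handel [9, Theorem 2.2]. There $X$ is a Markov chain with an arbitrary transition kernel, $\mathbf P=\mathbf P^\mu$ and $\mathbf P'=\mathbf P^\nu$ correspond to two initial laws, and the noise is i.i.d. with density $q$ and independent of $X$. Thus (B) holds. A uniformly continuous inverse of $h$ gives (A), and (C) and (D) are his remaining hypotheses. As in [9], the density $q$ need not be continuous, bounded or positive, and the signal need not be tight.

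### Previous work

The only earlier proof I know at this strength is the original one [9, Section 3]. It has four ingredients.

1. The Blackwell–Dubins theorem [1] shows that the two predictions of $Y_n$ merge in total variation.
2. A deconvolution theorem from a separate paper [10, Proposition C.2] shows that the two predictions of $h(X_n)$ merge in $\|\cdot\|_{\rm BL}$.
3. Dudley's extension of the Skorokhod representation theorem to merging sequences [3, Theorem 11.7.1] couples these predictions.
4. An estimate adapted from Ocone and Pardoux [6, Lemma 3.6] carries the coupling through Bayes' formula.

Later, McDonald and Yüksel [4] obtained filter stability for each fixed test function, under different observability or localization hypotheses. They too pass through weak merging of the predictors. The recent duality proof of filter stability by Mehta [5] concerns finite state and observation spaces.

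### What is new

The contribution is the proof. Once $Y_n$ is known, locating $\xi_n$ in a small cube $A$ locates $X_n$ in a small set. Moreover, if $\rho_n$ is the conditional law of $h(X_n)$ given $\mathcal Y_{n-1}$, then
$$
\mathbf P(\xi_n\in A\mid\mathcal Y_n)=\frac{((q1_A)*\rho_n)(Y_n)}{(q*\rho_n)(Y_n)}.
$$
So, wherever the signal goes, the filter is controlled by convolutions of $\rho_n$ with a *fixed, summable* family of $L^1$ functions: the pieces $q1_A$ of the noise density.

The argument can therefore stay in $L^1$ and skip weak merging of the predictors. This removes ingredients 3 and 4. Ingredient 1 reduces to a one-line identity. Ingredient 2 is replaced by a short Fourier argument, which we give in full. Beyond measure theory, we use only martingale convergence and elementary facts about convolution and the Fourier transform.

Two of the three steps below use known ideas. Step 1 is the one-step, mean form of Blackwell–Dubins; see also Chigansky and Liptser [2]. Step 2 is the classical localization argument for Wiener's Tauberian theorem [8], as in Rudin [7, 9.2–9.3], written for a seminorm. Neither theorem is invoked. The new part is the reduction in Step 3, which makes these two steps sufficient.

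## 2. Proof of Theorem 1

Let $\pi_{n-}=\mathbf P(X_n\in\cdot\mid\mathcal Y_{n-1})$, with $\mathcal Y_{-1}$ trivial, and let $\rho_n$ be its image under $h$. By (B), the conditional law of $(X_n,Y_n)$ given $\mathcal Y_{n-1}$ is $q(y-h(x))\,\pi_{n-}(dx)\,dy$. Hence $Y_n$ has conditional density $p_n=q*\rho_n$, and almost surely
$$
0<p_n(Y_n)<\infty,\qquad \pi_n(dx)=\frac{q(Y_n-h(x))}{p_n(Y_n)}\,\pi_{n-}(dx).\tag{1}
$$
The primed version of (1) holds $\mathbf P'$-a.s., and so also $\mathbf P$-a.s. by (D).

For complex-valued $g\in L^1(\mathbb R^m)$ define
$$
N_n(g)=\mathbf E\,\|g*(\rho_n-\rho_n')\|_1,\qquad N(g)=\limsup_{n\to\infty}N_n(g).
$$
These are seminorms. By Young's inequality, $N$ and each $N_n$ satisfy
$$
N(g)\le2\|g\|_1,\qquad N(w*g)\le\|w\|_1\,N(g)\qquad(g,w\in L^1).\tag{2}
$$

### Step 1: $N(q)=0$.

Let $L$ be the density of $\mathbf P$ with respect to $\mathbf P'$ on $\mathcal Y_\infty$, and let $L_n=\mathbf E'[L\mid\mathcal Y_n]$. Regard $\mathcal Y_n$-measurable variables as functions of $(y_0,\dots,y_n)$. The Lebesgue density of $(Y_0,\dots,Y_n)$ is $F_n=\prod_{i\le n}p_i(y_i)$, and $F_n=L_nF_n'$ a.e. Therefore
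$$
F_{n-1}\,\big(p_n(y_n)-p_n'(y_n)\big)=(L_n-L_{n-1})\,F_n'\quad\text{a.e.}
$$
Taking absolute values and integrating gives
$$
N_n(q)=\mathbf E'|L_n-L_{n-1}|.\tag{3}
$$
This tends to $0$ because $L_n\to L$ in $L^1(\mathbf P')$.

### Step 2: $N(g)=0$ for every $g\in L^1$.

Fix a Schwartz function $k$ such that $\hat k$ has compact support and equals $1$ on the unit ball. Put $k_r(y)=r^mk(ry)$. Given $t\in\mathbb R^m$, set
$$
u(y)=e^{it\cdot y}k_r(y),\qquad w=q*u-\hat q(t)\,u .
$$
Then $w(y)=\int q(z)\,e^{it\cdot(y-z)}\,[k_r(y-z)-k_r(y)]\,dz$, so by dominated convergence
$$
\|w\|_1\le\int q(z)\,\|k(\cdot-rz)-k\|_1\,dz\longrightarrow0\qquad(r\to0).
$$
By (C) we can fix $r>0$ with $\|w\|_1<|\hat q(t)|$. Let $U_t$ be the open ball with centre $t$ and radius $r$. On this ball $\hat u=1$.

If $g\in L^1$ and $\hat g$ is supported in $U_t$, then $u*g=g$, so $\hat q(t)\,g=g*q-w*g$. By (2),
$$
|\hat q(t)|\,N(g)\le\|g\|_1\,N(q)+\|w\|_1\,N(g).\tag{4}
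$$
Since $N(q)=0$ and $N(g)<\infty$, this forces $N(g)=0$.

For any $R>0$, finitely many of the balls $U_t$ cover the support of $\hat k_R$. A smooth partition of unity splits $k_R$ into finitely many Schwartz functions of the kind just treated, so $N(k_R)=0$. For arbitrary $g\in L^1$, (2) now gives
$$
N(g)\le\|g\|_1\,N(k_R)+2\|g-g*k_R\|_1.\tag{5}
$$
The first term is $0$. The second tends to $0$ as $R\to\infty$, because $\int k=1$.

### Step 3: Filter the noise.

Fix $\varepsilon>0$ and take $\delta$ from (A). Partition $\mathbb R^m$ into half-open cubes $A_1,A_2,\dots$ of diameter $\delta$, and put $q_j=q1_{A_j}$. The sets
$$
B_j=\{x\in E: Y_n-h(x)\in A_j\}
$$
partition $E$ and have diameter at most $\varepsilon$. Replacing a test function on each nonempty $B_j$ by one of its values there gives
$$
\|\pi_n-\pi_n'\|_{\rm BL}\le2\varepsilon+\sum_j|\pi_n(B_j)-\pi_n'(B_j)|.
$$
By (1), $\pi_n(B_j)=(a_j/p_n)(Y_n)$, where $a_j=q_j*\rho_n$ and $\sum_ja_j=p_n$. The same holds with primes. Wherever $p_n$ and $p_n'$ are positive and finite,
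$$
\sum_j\Big|\frac{a_j}{p_n}-\frac{a_j'}{p_n'}\Big|
\le\frac{\sum_j|a_j-a_j'|+|p_n-p_n'|}{p_n}
\le\frac{2}{p_n}\sum_j|a_j-a_j'| .
$$
Evaluate this at $Y_n$ and take expectations. Given $\mathcal Y_{n-1}$, the variable $Y_n$ has density $p_n$, which cancels the denominator. Thus
$$
\mathbf E\|\pi_n-\pi_n'\|_{\rm BL}\le2\varepsilon+2\sum_jN_n(q_j).\tag{6}
$$
Each $N_n(q_j)$ tends to $0$ by Step 2. Also $N_n(q_j)\le2\|q_j\|_1$ and $\sum_j\|q_j\|_1=1$, so the sum tends to $0$ by dominated convergence. Since $\varepsilon$ was arbitrary, Theorem 1 is proved. $\qquad\blacksquare$

## 3. Two complements

Neither result in this section is needed for Theorem 1.

### A bound that is uniform over signals

The same proof gives an estimate at each fixed time.

**Corollary 2.** *Under (A)–(D), for every $\varepsilon>0$ there is a constant $C$, depending only on $\varepsilon$, $q$ and the $\delta$ of (A), such that*
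$$
\mathbf E\|\pi_n-\pi_n'\|_{\rm BL}\le3\varepsilon+C\,\mathbf E'|L_n-L_{n-1}|\qquad\text{for all }n\ge1 .
$$

*Proof.* Inequalities (4) and (5) hold with $N_n$ in place of $N$. By (4) and the partition of unity, $N_n(k_R)\le C_RN_n(q)$, where $C_R$ depends only on $q$, $R$ and the fixed function $k$. Then (5) gives
$$
\sum_jN_n(q_j)\le C_RN_n(q)+2\sum_j\|q_j-q_j*k_R\|_1 .
$$
The terms of the last sum are at most $(1+\|k\|_1)\|q_j\|_1$. By dominated convergence, that sum is at most $\varepsilon/4$ for large $R$. Now use (6) and (3). $\blacksquare$

### Stability in total variation

We also recover the second theorem of [9]. Here $\|\cdot\|$ denotes the total variation norm, $\|\lambda\|=\sup_{|f|\le1}|\int f\,d\lambda|$.

**Theorem 3** ([9, Theorem 2.4]). *Assume (A)–(D). Suppose that, under both measures, $X$ is a Markov chain with the same kernel $K$, and the noise is i.i.d. and independent of $X$. If $x\mapsto K(x,\cdot)$ is uniformly continuous in total variation, then $\|\pi_n-\pi_n'\|\to0$ $\mathbf P$-a.s.*

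*Proof.* The metric
$$
\tilde d(x_1,x_2)=d(x_1,x_2)+\|K(x_1,\cdot)-K(x_2,\cdot)\|
$$
is uniformly equivalent to $d$, so Theorem 1 applies to $(E,\tilde d)$. For Borel $f$ with $|f|\le1$, the function $Kf$ is bounded by $1$ and is 1-Lipschitz for $\tilde d$. Hence
$$
e_\ell:=\mathbf E\|(\pi_\ell-\pi_\ell')K\|\longrightarrow0\qquad(\ell\to\infty).
$$

Choose versions of both filters recursively from $\pi_{n-}=\pi_{n-1}K$ and (1), using a fixed probability measure when the denominator in (1) is $0$ or $\infty$. Fix $\ell$ and put $\lambda_n=L_n\pi_n-L_\ell\pi_n'$ for $n\ge\ell$.

Under $\mathbf P'$, the variable $Y_n$ has a conditional Lebesgue density, so $p_n(Y_n)<\infty$ a.s. Also $L_n=F_n/F_n'=L_{n-1}\,p_n(Y_n)/p_n'(Y_n)$ a.s. It follows that both $L_n\pi_n$ and $L_\ell\pi_n'$, and therefore their difference, satisfy the linear recursion
$$
\lambda_n(dx)=\frac{q(Y_n-h(x))}{p_n'(Y_n)}\,(\lambda_{n-1}K)(dx)\qquad(n>\ell),\quad\mathbf P'\text{-a.s.}
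$$
(When $p_n(Y_n)=0$, both sides of the recursion for $L_n\pi_n$ vanish.) Integrating against the conditional density $p_n'$ of $Y_n$ gives
$$
\mathbf E'\big[\,\|\lambda_n\|\bigm|\mathcal Y_{n-1}\big]\le\|\lambda_{n-1}K\|\le\|\lambda_{n-1}\|.
$$
So $\|\lambda_n\|$ is a nonnegative $\mathbf P'$-supermartingale. It converges a.s., and by Fatou's lemma its limit has mean at most $\mathbf E'\|\lambda_{\ell+1}\|\le\mathbf E'\|\lambda_\ell K\|=e_\ell$.

Finally, $L_n(\pi_n-\pi_n')=\lambda_n-\lambda_n(E)\,\pi_n'$ has norm at most $2\|\lambda_n\|$, and $L_n\to L$ $\mathbf P'$-a.s. Therefore
$$
\mathbf E\Big[\limsup_n\|\pi_n-\pi_n'\|\Big]=\mathbf E'\Big[\limsup_nL_n\|\pi_n-\pi_n'\|\Big]\le2e_\ell .
$$
Let $\ell\to\infty$. $\blacksquare$
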